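\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,chngcntr}
\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newcommand{\D}{\mathscr{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\An}{A^{\natural}}
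\newcommand{\Bn}{B^{\natural}}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{A B\'ezout theorem for holonomic D-modules on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schnell proved that the cohomology support loci of a holonomic complex on a complex
abelian variety are finite unions of linear subvarieties. We make this theorem uniform
and effective. If the characteristic cycle has degree $\delta$, then the components of
codimension $2r$ of all the loci together have degree at most $\delta^r$, on any
polarized abelian variety. The exponent is optimal, and a refined form of the bound is
asymptotically attained. We also show that the directions of the components can be read
off from the characteristic variety, and that in the nondegenerate case the components
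are controlled, without any polarization, by the Pontryagin powers of a single curve.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Overview}

The loci where the cohomology of a projective manifold jumps under twisting by flat
line bundles are finite unions of translated subtori, by work of Green and Lazarsfeld
\cite{GL}, Arapura \cite{Ara}, and Simpson \cite{Sim}. Schnell \cite{Sch} showed that
this is a property of all holonomic $\D$-modules on abelian varieties; for perverse
sheaves, see also Kr\"amer and Weissauer \cite{KW}. Parts of the theory have since been
extended to compact complex tori and to semiabelian varieties \cite{BSS,BW,LMW}.

These theorems do not say how many subtori there are, or which ones can occur. The
closest quantitative results concern $\ell$-adic sheaves over finite fields. Forey,
Fres\'an, and Kowalski \cite[\S2.4]{FFK} bound the exceptional set in the generic
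vanishing theorem on an abelian variety, with a constant that depends on the complexity
of the sheaf, and Bah and Shuddhodan \cite{BS} obtain uniform point counts on algebraic
tori. Here we prove an explicit inequality, with the correct order of growth, that
covers all cohomology support loci of an arbitrary holonomic complex, regular or not.

The results are stated in Sections~\ref{s:main} to~\ref{s:perv}. Our principal tools
are the convolution product and a local second Chern class for Fourier-Mukai transforms.

\subsection{The effective structure theorem}\label{s:main}

Let $A$ be a complex abelian variety of dimension $g$, and let $\An$ be the group of
line bundles with integrable connection on $A$, written additively. Given a holonomic
complex $\M$ and $x\in\An$, we denote by $\M_x$ the twist of $\M$ by $x$, and by
$H^k(A,\M_x)$ the hypercohomology of its de Rham complex, normalized so that $\DR$
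takes modules to perverse sheaves. The cohomology support loci are
\[
S^k_m(\M)=\{\,x\in\An \mid \dim H^k(A,\M_x)\ge m\,\}.
\]
A \emph{linear subvariety} $Z\subseteq\An$ is a translate of $(A/F_Z)^\natural$ for
some abelian subvariety $F_Z\subseteq A$; its codimension is $2\dim F_Z$. Schnell's
structure theorem \cite[Theorem~2.2]{Sch} says that each $S^k_m(\M)$ is a finite union
of linear subvarieties, and that these contain torsion points if $\M$ is a semisimple
regular holonomic module of geometric origin. We write $\cZ_r(\M)$ for the set of
linear subvarieties of codimension $2r$ that are irreducible components of
$S^k_m(\M)$ for at least one pair $(k,m)$.

The characteristic cycle of a holonomic module $\M$ is a sum of cones over $A$. The
$j$-dimensional part of its Segre class is an effective class
$c_j(\M)\in H_{2j}(A,\ZZ)$, called a \emph{Chern-Mather class}. The number $c_0(\M)$ is
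the Euler characteristic $\chi(\M)$. If $\M$ is the direct image of $\cO_X$ for a
smooth subvariety $X\subseteq A$ of dimension $n$, then $c_j(\M)$ is the image of the
Chern class $c_{n-j}(\Omega^1_X)$. Fix an ample line bundle $L$, and put
\[
\deg\alpha=\frac{(L^j\cdot\alpha)}{j!}\quad\text{for }\alpha\in H_{2j}(A),\qquad
\deg\M=\sum_{j\ge1}\deg c_j(\M),\qquad \deg Z=\deg[F_Z].
\]
Note that $\deg Z=h^0(F_Z,L)$ is a positive integer.

\begin{theorem}\label{thm:A}
Let $\M$ be a holonomic complex on $A$. Let $\M_1,\dots,\M_s$ be the distinct
composition factors of its cohomology modules, and set $\delta_i=\deg\M_i$ and
$\delta=\delta_1+\dots+\delta_s$. Then for every $r\ge1$,
\[
\sum_{Z\in\cZ_r(\M)}\deg Z\;\le\sum_{r_1+\dots+r_s=r}\delta_1^{r_1}\cdots\delta_s^{r_s}
\;\le\;\delta^{\,r}.
\]
\end{theorem}

No constant depending on $A$, on $L$, or on $g$ appears, and the exponent is only half
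of the codimension.

\begin{example}
Let $A=E^g$ be a power of an elliptic curve, with the product principal polarization.
Choose $k$ distinct line bundles with connection on $E$, push each of them forward to
each of the $g$ coordinate axes, and let $\M$ be the direct sum. Then $s=gk$ and all
$\delta_i$ are equal to $1$. The locus $S^1_r(\M)$ has $\binom gr k^r$ components of
codimension $2r$, while the first bound in the theorem is $\binom{gk+r-1}{r}$. These
numbers agree for $r=1$, and for any $r$ their ratio tends to $1$ as $g\to\infty$.
Letting $k\to\infty$ instead, we see that the exponent $r$ is optimal in every
dimension $g\ge r$.
\end{example}

Our second result identifies the abelian subvarieties $F_Z$. Put
$V=H^0(A,\Omega^1_A)$, so that the characteristic variety $\Ch(\M)$ lies in
$T^*A=A\times V$. For $\omega\in V$, let $F_\omega\subseteq A$ be the smallest abelian
subvariety such that the fiber of $\Ch(\M)$ over $\omega$ has finite image in
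$A/F_\omega$.

\begin{theorem}\label{thm:B}
Let $\M$ be a holonomic complex. The set $\{F_\omega\mid\omega\in V\}$ is finite. If
$Z$ is an irreducible component of some $S^k_m(\M)$, then $F_Z=F_\omega$ for a general
one-form $\omega$ vanishing on $F_Z$.
\end{theorem}

Thus the characteristic variety, without its multiplicities, determines a finite list
of possible directions. A relation between jump loci and the image of $\Ch(\M)$ in $V$
was found earlier by Dutta, Hao, and Liu \cite{DHL}.

\subsection{The polar curve}

If no composition factor has Euler characteristic zero, the polarization is not needed,
and only the curve class $c_1$ matters. For $\alpha,\beta\in H_{2r}(A,\mathbb{R})$, we
write $\alpha\le\beta$ if $\beta-\alpha$ lies in the closed cone spanned by effective
cycles. The symbol $*$ stands for the Pontryagin product.

\begin{theorem}\label{thm:C}
In the situation of Theorem~\ref{thm:A}, suppose that $\chi(\M_i)>0$ for every $i$, and
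set $\Gamma=\sum_i c_1(\M_i)$.
\begin{enumerate}
\item[(a)] For every $r\ge1$, one has $\sum_{Z\in\cZ_r(\M)}[F_Z]\le\Gamma^{*r}$.
\item[(b)] For $r=2$, one has $\sum_{Z\in\cZ_2(\M)}[F_Z]\le\frac12\Gamma^{*2}$.
\end{enumerate}
\end{theorem}

For example, let $C$ be a curve of genus $g\ge2$, let $J(C)\to A$ be an isogeny of
degree $n$, and let $\M$ be the direct image of $\cO_C$. Then $S^1_1(\M)$ consists of
$n$ points, and $\Gamma^{*g}=g!\,n[A]$. So (b) is sharp, and (a) is sharp up to a factor
of at most $r!$. We do not know whether this factor can be gained for $r\ge3$.

The proofs run as follows. For semisimple $\M$, the Poincar\'e polynomial of
$H^*(A,\M_x)$ is a polynomial in $u=t+2+t^{-1}$, and we call the coefficient of $u$ the
\emph{charge} at $x$. Under the hypothesis of Theorem~\ref{thm:C}, we show that the
charge increases whenever any Betti number jumps. Next, we show that a linear
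subvariety of codimension $2r$ along which the charge jumps contributes to the $n$-th
convolution power of $\M$ with multiplicity at least
$(1-o(1))\binom nr\chi^{n-r}$. Since $c_r$ of that power grows like
$\binom nr\chi^{n-r}c_1(\M)^{*r}$, we obtain (a) as $n\to\infty$.
Theorem~\ref{thm:A} is then proved one composition factor at a time.

The idea of detecting exceptional characters through translation-invariant summands of
convolution powers is due to Kr\"amer and Weissauer \cite{KW}. Kr\"amer
\cite{Kr1,Kr2} introduced characteristic classes into the subject, and used them to
study generating series for the generic ranks of convolution powers.

\subsection{Perverse sheaves and torsion points}\label{s:perv}

By the Riemann-Hilbert correspondence, all three theorems hold for constructible
complexes, with $\An$ replaced by $\operatorname{Hom}(\pi_1(A),\CC^*)$. For instance,
let $X\subseteq A$ be a smooth subvariety of general type and of dimension $n$. Then
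the components of codimension $2r$ of all the loci
$\{\rho\mid\dim H^k(X,\CC_\rho)\ge m\}$ satisfy
$\sum[F_Z]\le c_{n-1}(\Omega^1_X)^{*r}$.

We also get effective versions of the arithmetic half of the structure theorem and of
the generic vanishing theorem. Let $\varphi$ denote Euler's function.

\begin{corollary}\label{cor:D}
Let $\M$ be a holonomic $\D_A$-module.
\begin{enumerate}
\item[(a)] Suppose that $\M$ is semisimple, regular, and of geometric origin, and that
$\DR(\M)$ is defined over a number field $K\subseteq\CC$. Then every $Z\in\cZ_r(\M)$
contains a torsion point whose order $n$ satisfies
$\varphi(n)\deg Z\le[K:\mathbb{Q}](\deg\M)^r$.
\item[(b)] If $n^2\ge2\deg\M$, then the proportion of $n$-torsion points $x\in\An$
such that $H^k(A,\M_x)\neq0$ for some $k\neq0$ is at most $(\deg\M)/n^2$.
\end{enumerate}
\end{corollary}

Both bounds are attained by sums of torsion line bundles with connection on an elliptic
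curve.

\section{Convolution}

This chapter collects the results that we quote and draws some first consequences. A
\emph{quotient map} is a surjective homomorphism $f\colon A\to B$ with connected
fibers; we regard $\Bn$ as a subgroup of $\An$. All modules are holonomic unless we say
otherwise.

\subsection{Simple modules and the decomposition theorem}

For a holonomic complex $\M$ and a linear subvariety $Z$, define
\[
P_Z(\M)=\sum_k\dim H^k(A,\M_x)\,t^k\qquad\text{for general $x\in Z$.}
\]
If $Z\subseteq Z'$, then $P_Z(\M)\ge P_{Z'}(\M)$ coefficientwise, by semicontinuity. We
use the following results of Schnell \cite[Theorems~4.1 and~5.1, Lemma~21.2,
Corollary~21.5]{Sch}; in the regular case, see also \cite{KW,Wei}.

\begin{enumerate}
\item[(S1)] If $\M$ is a module, then $P_{\An}(\M)=\chi(\M)$.
\item[(S2)] If $\N$ is simple, then $Z(\N)=\{x\mid H^*(A,\N_x)\ne0\}$ is a linear
subvariety. Put $F_\N=F_{Z(\N)}$, and let $f\colon A\to A/F_\N$. For $x\in Z(\N)$, one
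has $\N_x\simeq f^*\N'$, where $\N'$ is simple and $m(\N):=\chi(\N')$ is positive.
Conversely, pullback by a quotient map preserves simplicity.
\item[(S3)] Call a semisimple module \emph{clean} if each of its simple summands has
positive Euler characteristic. If $\M$ is clean, then
$\codim S^k_1(\M)\ge2|k|+2$ for $k\neq0$.
\end{enumerate}

Put $u=t+2+t^{-1}$. If $\N=f^*\N'$ as in (S2), the projection formula gives
\begin{equation}\label{eq:pull}
P_Z(\N)=u^{\dim F_\N}P_Z(\N')\qquad\text{for }Z\subseteq Z(\N),
\end{equation}
and $P_Z(\N)=0$ for all other $Z$.

We also need Mochizuki's decomposition and hard Lefschetz theorems \cite{Moc}. If $\M$
is semisimple and $f\colon A\to B$ is a quotient map, they say that
\begin{equation}\label{eq:dec}
f_+\M\simeq\bigoplus_\N\N\otimes W_\N,
\end{equation}
where the $\N$ are simple, and each $W_\N$ is a graded vector space whose Poincar\'e
polynomial $w_\N$ is invariant under $t\mapsto t^{-1}$. Equivalently, $w_\N\in\ZZ[u]$;
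the value $u=0$ corresponds to $t=-1$. Consequently,
\begin{equation}\label{eq:P}
P_Z(\M)=\sum_\N w_\N P_Z(\N)\qquad\text{for }Z\subseteq\Bn.
\end{equation}
Applying the same theorems to $\M_x$ and $B=0$, we see that $P_Z(\M)\in\ZZ[u]$ for
every $Z$.

\begin{definition}
The \emph{charge} $e_Z(\M)$ of a semisimple module is defined by
\[
P_Z(\M)=\chi(\M)+e_Z(\M)\,u+O(u^2).
\]
Explicitly, $e_Z(\M)=-\frac12\sum_k(-1)^kk^2\dim H^k(A,\M_x)$ for general $x\in Z$.
\end{definition}

The \emph{convolution} $\M*\M'$ is the direct image of $\M\boxtimes\M'$ under addition.
It commutes with twisting, and $H^*(A,\M*\M')=H^*(A,\M)\otimes H^*(A,\M')$ by the
K\"unneth formula. External products of semisimple modules are semisimple, so a
convolution of semisimple modules decomposes as in \eqref{eq:dec}. A general twist of
such a convolution has cohomology only in degree $0$. Therefore
\begin{equation}\label{eq:zero}
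\text{in a convolution of semisimple modules, clean summands lie in degree $0$.}
\end{equation}

\subsection{Strata}

We now reduce our problem to semisimple modules.

\begin{definition}
Let $Z\subseteq Y$ be linear subvarieties. We call $Z$ a \emph{stratum of $\M$ in $Y$}
if $P_Z(\M)\neq P_{Z'}(\M)$ for every linear $Z'$ with $Z\subsetneq Z'\subseteq Y$. When
$Y=\An$, we simply speak of a stratum of $\M$.
\end{definition}

\begin{lemma}\label{lem:ss}
In the situation of Theorem~\ref{thm:A}, every irreducible component of $S^k_m(\M)$ is
a stratum of $\M'=\M_1\oplus\dots\oplus\M_s$.
\end{lemma}

\begin{proof}
It is enough to show that $Z\subseteq Z'$ and $P_Z(\M')=P_{Z'}(\M')$ imply
$P_Z(\M)=P_{Z'}(\M)$. After twisting, $Z'=\Bn$ for a quotient map $f\colon A\to B$. By
\eqref{eq:P} and semicontinuity, every simple $\N$ in $f_+\M'$ satisfies
$P_Z(\N)=P_{Z'}(\N)=\chi(\N)$. Long exact sequences show that all composition factors
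of $\cH^jf_+\M$ are among these $\N$. The twist of $\cH^jf_+\M$ by a general point of
$Z$, or of $Z'$, therefore has cohomology only in degree $0$. Hence $P_Z(\M)$ and
$P_{Z'}(\M)$ are both equal to $\sum_j\chi(\cH^jf_+\M)t^j$.
\end{proof}

\subsection{The Grothendieck ring}

Let $R(A)$ be the Grothendieck ring of holonomic complexes under convolution. The
simple modules form a basis. A class is \emph{effective} if its coefficients are
nonnegative, and we write $\alpha\le\beta$ if $\beta-\alpha$ is effective. The charge of
an effective class is that of the semisimple module representing it. The following
fact, proved by specializing a lattice as in modular representation theory, will
prevent cancellation.

\begin{proposition}\label{prop:eff}
If $\M$ is a module and $f\colon A\to B$ is a quotient map, then the class
$[f_+\M]=\sum_j(-1)^j[\cH^jf_+\M]$ is effective. In particular, products of effective
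classes are effective.
\end{proposition}

\begin{proof}
Since $A$ has only countably many abelian subvarieties, some $\omega\in V$ has nonzero
restriction to all those of positive dimension. The line formed by the connections
$x_a=(\cO_A,d+a\omega)$, $a\in\CC$, then lies in no proper linear subvariety. The
relative generic vanishing theorem \cite[Theorem~2.1]{KW}, applied to $\DR(\M)$, says
that $f_+\M_x$ is concentrated in degree $0$ for $x$ outside a finite union of proper
linear subvarieties. This therefore holds for all but finitely many $x_a$.

Give $\M[z]$ the connection $\nabla+z\omega$, and let $G^j=\cH^jf_+(\M[z])$. As $f$ is
proper, these are coherent $\D_B[z]$-modules, and there are exact sequences
\[
0\to G^j/(z-a)G^j\to\cH^jf_+\M_{x_a}\to\ker(z-a\colon G^{j+1}\to G^{j+1})\to0.
\]
Generic freeness, applied to the graded module of a good filtration on each of
finitely many affine open sets, shows that $G^j$ becomes free over $\CC[z,1/p]$ after
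inverting some $p\neq0$. For $j\ne0$ almost all fibers vanish, and so $G^j$ is
$\CC[z]$-torsion.

For every $j$, the $\CC[z]$-torsion submodule $T^j\subseteq G^j$ is coherent, hence
killed by a nonzero polynomial. It is thus a finite extension of submodules of the
kernels above, and so it is holonomic. The kernel and cokernel of $z$ on $T^j$
consequently have the same class. Taking $a=0$, we are left with
$[f_+\M]=[G^0/(T^0+zG^0)]$.
\end{proof}

For semisimple $\M$, we have $[f_+\M]=\sum w_\N|_{u=0}[\N]$. The coefficient of $u$ in
\eqref{eq:P} is thus $e_Z([f_+\M])$ plus a term independent of $Z$. Since all charges on
$B$ vanish for $Z=\Bn$, this gives
\begin{equation}\label{eq:epush}
e_Z([f_+\M])=e_Z(\M)-e_{\Bn}(\M)\qquad\text{for }Z\subseteq\Bn.
\end{equation}

The total Chern-Mather class $c=\sum c_j$ extends additively to $R(A)$ and is invariant
under twisting. By Kashiwara's index theorem \cite[Chapter~6]{Ka1} and the conormal
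description of MacPherson's classes \cite{Ken}, the classes $(-1)^jc_j(\M)$ are the
MacPherson classes of the constructible function $a\mapsto\chi(\DR(\M)_a)$. Hence $c$
commutes with direct images \cite{Mac}. Being a Segre class, it also commutes with
external products and smooth pullbacks. In particular (compare \cite{Kr1}),
\begin{equation}\label{eq:ring}
c(\alpha\beta)=c(\alpha)*c(\beta).
\end{equation}
Moreover, if $\N$ is simple and $\dim F_\N=r$, then (S2) gives
\begin{equation}\label{eq:lead}
c_j(\N)=0\quad\text{for }j<r,\qquad c_r(\N)=m(\N)[F_\N].
\end{equation}

Given $\alpha=\sum n_\N[\N]$, let $\alpha_Z$ be the part of the sum with $Z(\N)=Z$, and
put $m_Z(\alpha)=\sum_{Z(\N)=Z}n_\N m(\N)$. For a quotient map $f\colon A\to B$, base
change and (S2) give
\begin{equation}\label{eq:proj}
\alpha\cdot f^*\beta=f^*(f_+\alpha\cdot\beta),\qquad
m_Z(f^*\beta)=m_Z(\beta)\quad\text{for }Z\subseteq\Bn.
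\end{equation}
Twisting so that $Z=\Bn$, and noting that $m_{\Bn}=\chi$ on $R(B)$, we deduce that
\begin{equation}\label{eq:mult}
m_Z(\alpha\cdot\beta_Z)=\chi(\alpha)\,m_Z(\beta)\qquad\text{for }\alpha,\beta\in R(A).
\end{equation}
For effective classes, Proposition~\ref{prop:eff} then gives
$m_Z(\alpha\beta)\ge\chi(\alpha)m_Z(\beta)$.

\section{The charge}

In this chapter we prove that the charge of a clean module detects every jump in its
Betti numbers.

\subsection{Cup products}

Let $U=H^1(A,\CC)$. For an abelian subvariety $F$, let $U_F=H^1(A/F,\CC)$, a subspace of
codimension $2\dim F$. Let $\M$ be semisimple, and put $H=H^*(A,\M)$. This is a graded
module over $\bigwedge U$. For $v\in U$, we denote by $H_v$ the cohomology of the
complex $(H,v\cup{-})$, which is again a graded module over $\bigwedge U$. The next
proof adapts the tensor power argument of \cite{KW}.

\begin{lemma}\label{lem:trick}
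Suppose that no $U_F$ with $F\neq0$ contains both $v$ and $w$. Then $(H_v)_w$ is
concentrated in degree $0$.
\end{lemma}

\begin{proof}
The additive functor $\Psi(\K)=(H^*(A,\K)_v)_w$ takes convolutions to tensor products,
because addition pulls $v$ back to $v\otimes1+1\otimes v$, and likewise for $w$. We
claim that it kills every simple $\N$ with $F=F_\N\ne0$. This is clear if
$0\notin Z(\N)$. Otherwise $\N=f^*\N'$, and up to a shift the Leray-Hirsch theorem gives
an isomorphism of modules
\[
H^*(A,\N)\simeq H^*(A/F,\N')\otimes\textstyle\bigwedge U'
\]
for any complement $U'$ of $U_F$. If $v\notin U_F$, choose $U'$ containing $v$; if
$v\in U_F$, choose $U'$ containing $w$. In both cases $\Psi(\N)=0$.

By \eqref{eq:zero}, $\Psi(\M)^{\otimes n}=\Psi(\M^{*n})$ is therefore the value of
$\Psi$ on a single module. It lies in degrees between $-g$ and $g$ for every $n$, and
the lemma follows.
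\end{proof}

As $U_F\cap U_{F'}=U_{F+F'}$, there is a largest abelian subvariety $F(v)$ with
$v\in U_{F(v)}$.

\begin{corollary}\label{cor:cone}
The Poincar\'e polynomial of $H_v$ is $P_{\Bn}(\M)$, where $B=A/F(v)$. If $\M$ is clean
and $i\neq0$, the closed set $\{v\in U\mid H^i_v\neq0\}$ has codimension at least
$2|i|+2$.
\end{corollary}

\begin{proof}
By \eqref{eq:dec}, we have $H_v=\bigoplus H^*(B,\N)_v\otimes W_\N$.
Lemma~\ref{lem:trick}, applied on $B$ with $w=0$, shows that $H^*(B,\N)_v$ lies in
degree $0$, so its dimension is $\chi(\N)$. Now use \eqref{eq:P}. By (S3), the closed set
in question is then covered by countably many subspaces $U_F$ of codimension at least
$2|i|+2$.
\end{proof}

\subsection{Strict monotonicity}

\begin{theorem}\label{thm:charge}
Let $\M$ be clean, and let $Z\subseteq Z'$ be linear subvarieties. Then
$e_Z(\M)\ge e_{Z'}(\M)$, and equality implies $P_Z(\M)=P_{Z'}(\M)$.
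\end{theorem}

\begin{proof}
By (S3), we may assume that $g\ge2$, and also that $\M\ne0$ and $Z\ne Z'$. Twist $\M$ by
a general point of $Z$, so that $H=H^*(A,\M)$ has Poincar\'e polynomial $P_Z(\M)$ and
$Z'$ is a subgroup. A very general $v\in U_{F_{Z'}}$ is nonzero and has $F(v)=F_{Z'}$,
so $H_v$ has Poincar\'e polynomial $P_{Z'}(\M)$.

\emph{Step 1: a linear complex.} On the affine space $U$, let $C=H\otimes\cO_U$ be the
complex whose differential at the point $x$ is $x\cup{-}$, and let
$\Delta=\mathbf{R}\mathcal{H}om({-},\cO_U)$. By Corollary~\ref{cor:cone}, both $\cH^iC$
and $\cH^i\Delta C$ are supported in codimension at least $2i+2$ for $i>0$. We now
follow the proof of \cite[Proposition~22.1]{Sch}. Recall that
$\mathcal{E}xt^j(\mathcal{F},\cO_U)=0$ when $j$ is less than the codimension of the
support of $\mathcal{F}$. It follows that $C$ and $\Delta C$ have no cohomology in
negative degrees, and that $\Delta\tau_{\ge n+1}C$ has none in degrees below $n+3$, for
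$n\ge0$. Hence
\[
\tau_{\le n+1}\Delta C\simeq\tau_{\le n+1}\Delta\tau_{\le n}C,
\]
and the same holds with $C$ and $\Delta C$ interchanged. So $\cH^0C$ is reflexive, and
$C$ is obtained from it by repeatedly dualizing and truncating. In particular, if
$\cH^0C$ is isomorphic to its translate by $v$, then so is $C$. Comparing the fibers at
$0$ and at $v$ then gives $P_Z(\M)=P_{Z'}(\M)$.

\emph{Step 2: semistability.} On the space $\PP$ of lines in $U$, the complex $C$
descends to a complex with terms $H^i\otimes\cO(i)$. Call an open set \emph{big} if its
complement has codimension at least two. On a big open set, our complex is
quasi-isomorphic to a vector bundle $\V=\V(\M)$ in degree $0$. By reflexivity, the
sections of $\V(k)$ over any smaller big open set are the elements of degree $k$ in
$\Gamma(U,\cH^0C)$. This graded module is a subquotient of
$H^0\otimes\operatorname{Sym}U^*$, so there are no nonzero sections for $k<0$.

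Let $\K_n$ be the clean part of $\M^{*n}$. The linear complexes of the other summands
are exact outside finitely many $U_F$ with $F\ne0$, by the proof of
Lemma~\ref{lem:trick}. Hence $\V^{\otimes n}\simeq\V(\K_n)$ on a big open set, and
$\V^{\otimes n}(k)$ has no nonzero sections for $k<0$ either. A subsheaf of $\V$ of rank
$n$ and degree $d$ gives a nonzero map $\cO(d)\to\bigwedge^n\V\subseteq\V^{\otimes n}$ on
a big open set. As in Hoppe's criterion \cite{Hop}, we conclude that every subsheaf of
$\V$, on any big open set, has degree $d\le0$.

\emph{Step 3: blowing up.} Let $X$ be the blowup of $\PP$ at $[v]$, with exceptional
divisor $D$ and hyperplane class $h$. Projection from $[v]$ is a $\PP^1$-bundle
$\pi\colon X\to\PP'=\PP(U/\CC v)$. We extend our complex across $D$ by d\'ecalage
\cite[\S8]{BO}. Write $H^i=K^i\oplus Q^i$, where $K^i=\ker(v\colon H^i\to H^{i+1})$, and
put
\[
\widetilde C^i=K^i\otimes\cO_X(ih-iD)\;\oplus\;Q^i\otimes\cO_X(ih-(i+1)D).
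\]
Near a point of $D$, the differential is $v+bw$, where $b$ is an equation for $D$ and
$[w]\in\PP'$. It sends $b^i\xi$ to $b^{i+1}w\xi$ for $\xi\in K^i$, and $b^{i+1}\eta$ to
$b^{i+1}v\eta+b^{i+2}w\eta$ for $\eta\in Q^i$. Since $w\xi$ and $v\eta$ lie in $K^{i+1}$,
we get a complex $\widetilde C$. The same formulas show that its fiber at the point of
$D$ over $[w]$ is the mapping cone of the injection $v\colon(H/K,w)\to(K,w)$. The
cohomology of this fiber is therefore $(H_v)_w$.

Consider the closed subset of $X$ where the fiber of $\widetilde C$ has cohomology in a
nonzero degree. Away from $D$, it has codimension at least four by
Corollary~\ref{cor:cone}. Its intersection with $D$ has codimension at least two in $D$
by Lemma~\ref{lem:trick}. So there is a big open set $\PP^\circ\subseteq\PP'$ such that
$\widetilde C$ is quasi-isomorphic over $\pi^{-1}(\PP^\circ)$ to a vector bundle $\E$,
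which agrees with $\V$ away from $D$. Since $h\cdot D=0$,
\[
\ch\widetilde C=\sum_i(-1)^i\Bigl(\dim H^i\cdot\exp(ih)
 +\dim H^i_v\cdot\bigl(\exp(-iD)-1\bigr)\Bigr).
\]
Let $\ell\subseteq\PP^\circ$ be a general line, and put $S=\pi^{-1}(\ell)$. On this
ruled surface, $h^2=1$ and $D^2=-1$. Both Poincar\'e polynomials are symmetric, and so
\begin{equation}\label{eq:ch}
\ch_1(\E|_S)=0,\qquad-\ch_2(\E|_S)=e_Z(\M)-e_{Z'}(\M).
\end{equation}

\emph{Step 4: the inequality.} We compare $\ch_2$ with the generic splitting type, in
the spirit of \cite{EF}. On the generic fiber of $\pi$, write
$\E=\bigoplus\cO(k)^{n_k}$. Let $\E_k\subseteq\E$ be the saturated subsheaf inducing
$\bigoplus_{j\ge k}\cO(j)^{n_j}$. For general $\ell$, the sheaves
$\Q_k=(\E_k/\E_{k+1})|_S$ are torsion-free and are the graded pieces of a filtration of
$\E|_S$. Put $d_k=\ch_1(\Q_k)\cdot h$. Then $\sum_{j\ge k}d_j$ is the degree of $\E_k$
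as a subsheaf of $\V$, so it is nonpositive by Step~2. As $\sum d_k=0$, summation by
parts gives $\sum kd_k\le0$.

The sheaf $\Q_k(-(k+1)h)$ is torsion-free, and is a sum of copies of $\cO(-1)$ on the
generic fiber. Thus $\pi_*$ of it vanishes, and $R^1\pi_*$ has finite length
$l_k\ge0$. The first Chern class of $\Q_k(-kh)$ is $d_k-kn_k$ times the class of a
fiber. Since $h+\frac12K_S$ has degree zero on fibers and $\chi(\cO_S(-h))=0$, the
Riemann-Roch theorem gives
\[
-l_k=\chi\bigl(S,\Q_k(-(k+1)h)\bigr)=\ch_2\bigl(\Q_k(-kh)\bigr).
\]
Twisting back, we find $\ch_2(\Q_k)=-l_k+kd_k-\frac12k^2n_k$. Now \eqref{eq:ch} becomes
\[
e_Z(\M)-e_{Z'}(\M)=\sum_kl_k+\frac12\sum_kk^2n_k-\sum_kkd_k\;\ge\;0 .
\]

If equality holds, then $n_k=0$ for $k\neq0$, and $l_0=0$. By base change, the support
of $R^1\pi_*\E(-h)$ misses the line $\ell$, so it has codimension at least two. Over
its complement, $\E$ has degree zero on each fiber and $H^1(\E(-1))=0$ there, so it is
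trivial on each fiber and $\E=\pi^*\pi_*\E$. Hence $\cH^0C$ is isomorphic to its
translate by $v$ on a big open subset of $U$. By reflexivity this holds on all of $U$,
and Step~1 finishes the proof.
\end{proof}

Taking $Z'=\An$, we see that clean modules have nonnegative charge. For the remaining
simple modules, \eqref{eq:pull} shows that $e_Z(\N)=m(\N)$ if $\dim F_\N=1$ and
$Z\subseteq Z(\N)$, and that $e_Z(\N)=0$ otherwise.

\section{The B\'ezout inequality}

We now bound the loci where the charge jumps, and deduce Theorem~\ref{thm:C}(a) and
Theorem~\ref{thm:A}.

\subsection{Peaks and convolution powers}

A linear subvariety $Z$ is a \emph{peak} of an effective class $\kappa\in R(A)$ if
$e_Z(\kappa)>e_{Z'}(\kappa)$ for every linear $Z'\supsetneq Z$.

\begin{theorem}\label{thm:peaks}
The peaks of codimension $2r$ of an effective class $\kappa$ satisfy
$\sum_Z[F_Z]\le c_1(\kappa)^{*r}$.
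\end{theorem}

We begin by computing multiplicities along a maximal jump locus.

\begin{lemma}\label{lem:iso}
Let $\M$ be semisimple, and let $Y$ be linear of codimension $2d>0$. Suppose that
$P_{Y'}(\M)=\chi(\M)$ for all linear $Y'\supsetneq Y$. Let $\K$ be a direct summand of
$\M^{*n}$. Then no simple module $\N$ in $\K$ has $Y\subsetneq Z(\N)\subsetneq\An$. If
$P_Y(\K)\in\ZZ[u]$, then $m_Y([\K])$ is the coefficient of $u^d$ in $P_Y(\K)$.
\end{lemma}

\begin{proof}
Write $\K=\bigoplus\N\otimes W_\N$. A module $\N$ as in the first assertion would make
$P_{Z(\N)}(\M)^n$ nonconstant, by \eqref{eq:pull}. Using \eqref{eq:zero}, we therefore
get
\[
P_Y(\K)=\sum_{Z(\N)=\An}\dim W_\N\cdot P_Y(\N)+u^d\sum_{Z(\N)=Y}w_\N\,m(\N).
\]
By (S3), the first sum has degree less than $d$ in $u$. The value of the second sum at
$t=-1$ is $m_Y([\K])$.
\end{proof}

Suppose that $\kappa$ is effective and $\chi=\chi(\kappa)>0$. For $Z$ of codimension
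$2r$ and $0<y<1$, put
\[
G_Z(\kappa)=\sum_{n\ge0}m_Z(\kappa^n)\,(y/\chi)^n,\qquad
\mu_Z(\kappa)=\liminf_{y\to1}\;\chi^r(1-y)^{r+1}G_Z(\kappa).
\]
The terms of the series are nonnegative by Proposition~\ref{prop:eff}.

\begin{lemma}\label{lem:mu}
If $Z$ is a peak of $\kappa$, then $\mu_Z(\kappa)\ge1$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $r=0$, then $m_Z(\kappa^n)=\chi^n$ and $\mu_Z(\kappa)=1$.
Let $r>0$. Removing from $\kappa$ the simple modules with $\dim F_\N\ge2$ changes
neither $\chi$ nor any charge, and does not increase $G_Z(\kappa)$. We may thus assume
that there are none.

Let $Y\supseteq Z$ be a maximal linear subvariety with $e_Y(\kappa)>0$, and let $2d>0$
be its codimension. If $Y'\supsetneq Y$, every simple $\N$ in $\kappa$ has
$e_{Y'}(\N)=0$. For clean $\N$, Theorem~\ref{thm:charge} gives $P_{Y'}(\N)=\chi(\N)$.
For the other $\N$, we get $Y'\not\subseteq Z(\N)$ and $P_{Y'}(\N)=0$. So
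Lemma~\ref{lem:iso} applies to the semisimple module $\M$ representing $\kappa$. It
shows that $G_Y(\kappa)$ is the coefficient of $u^d$ in
\[
\Bigl(1-\frac y\chi P_Y(\M)\Bigr)^{-1}
=\sum_{k\ge0}\frac{(y/\chi)^k\bigl(e_Y(\kappa)u+O(u^2)\bigr)^k}{(1-y)^{k+1}}.
\]
Hence $\mu_Y(\kappa)=e_Y(\kappa)^d\ge1$.

Put $\alpha_n=(\kappa^n)_{\An}$ and, for $n\ge1$, $\beta_n=(\kappa\alpha_{n-1})_Y$. By
the K\"unneth formula, $\kappa\cdot[\N]$ only involves simple modules $\N'$ with
$Z(\N')\subseteq Z(\N)$. Thus $\alpha_n=(\kappa\alpha_{n-1})_{\An}$, so that
$\kappa\alpha_{n-1}\ge\alpha_n+\beta_n$. By induction on $n$,
\begin{equation}\label{eq:renew}
\kappa^n\ge\alpha_n+\sum_{j=1}^n\kappa^{n-j}\beta_j .
\end{equation}
The first assertion of Lemma~\ref{lem:iso} gives
$(\kappa^n)_Y=\beta_n+(\kappa\cdot(\kappa^{n-1})_Y)_Y$. By \eqref{eq:mult}, we obtain
$m_Y(\beta_n)=m_Y(\kappa^n)-\chi\,m_Y(\kappa^{n-1})$, and so
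\begin{equation}\label{eq:beta}
\sum_{n\ge1}m_Y(\beta_n)(y/\chi)^n=(1-y)\,G_Y(\kappa).
\end{equation}

After twisting, $Y=\Bn$ for a quotient map $f\colon A\to B$. Then $\beta_j=f^*\beta_j'$,
where $\beta'_j$ is effective and $\chi(\beta_j')=m_Y(\beta_j)$. The class
$\kappa'=f_+\kappa$ is effective with $\chi(\kappa')=\chi$, and $Z$ is one of its peaks
by \eqref{eq:epush}. From \eqref{eq:proj} and \eqref{eq:mult}, we get
\[
m_Z(\kappa^k\beta_j)=m_Z(\kappa'^k\beta'_j)\ge m_Z(\kappa'^k)\,m_Y(\beta_j).
\]
Together with \eqref{eq:renew} and \eqref{eq:beta}, this yields
$G_Z(\kappa)\ge(1-y)\,G_Y(\kappa)\,G_Z(\kappa')$. Since $Z$ has codimension $2(r-d)$ in
$\Bn$, we conclude that $\mu_Z(\kappa)\ge\mu_Y(\kappa)\mu_Z(\kappa')\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peaks}]
Adding a module supported at a point changes neither $c_1$ nor the charge, so we may
assume that $\chi>0$. Fix any finite set of peaks of codimension $2r$. As $\kappa^n$ is
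effective, \eqref{eq:lead} gives $\sum_Zm_Z(\kappa^n)[F_Z]\le c_r(\kappa^n)$. By
\eqref{eq:ring}, the class $\sum_ZG_Z(\kappa)[F_Z]$ is therefore bounded above by the
component in $H_{2r}(A,\mathbb{R})$ of
\[
\sum_{n\ge0}(y/\chi)^nc(\kappa)^{*n}
=\sum_{k=0}^g\frac{(y/\chi)^k}{(1-y)^{k+1}}
\bigl(c_1(\kappa)+\dots+c_g(\kappa)\bigr)^{*k}.
\]
Multiplied by $\chi^r(1-y)^{r+1}$, this component tends to $c_1(\kappa)^{*r}$ as
$y\to1$. The inequality now follows from Lemma~\ref{lem:mu}. Taking degrees shows that
there are only finitely many peaks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(a)]
By Lemma~\ref{lem:ss}, each $Z\in\cZ_r(\M)$ is a stratum of the clean module
$\bigoplus\M_i$. By Theorem~\ref{thm:charge} it is a peak, and
Theorem~\ref{thm:peaks} applies.
\end{proof}

\subsection{Degrees}

Give $A$ the flat K\"ahler metric in the class of $L$, and give each quotient of $A$ the
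quotient metric. The degree of an effective cycle on $A$ is its volume, and we use this
to define degrees on the quotients. For effective cycles and a quotient map $f$ with
kernel $F$, one has
\begin{equation}\label{eq:vol}
\deg f_*\alpha\le\deg\alpha,\quad\deg f^*\beta=\deg F\cdot\deg\beta,\quad
\deg(\alpha*\alpha')\le\deg\alpha\cdot\deg\alpha'.
\end{equation}
The first two statements hold because $f$ is a Riemannian submersion. The third is
Hadamard's inequality for the Jacobian of the addition map.

\begin{lemma}\label{lem:inter}
If $Z_1$ and $Z_2$ are linear, then the components of $Z_1\cap Z_2$ are linear, and the
sum of their degrees is at most $\deg Z_1\cdot\deg Z_2$.
\end{lemma}

\begin{proof}
Put $F_i=F_{Z_i}$ and $F=F_1+F_2$, and let $F_0$ be the identity component of
$F_1\cap F_2$. If the intersection is nonempty, it is a translate of the group of
characters trivial on $\pi_1(F_1)+\pi_1(F_2)$. It thus consists of $\nu$ translates of
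$(A/F)^\natural$, where $\nu$ is the index of that lattice in $\pi_1(F)$. On $A/F_0$, we
have $[F_1/F_0]*[F_2/F_0]=\nu[F/F_0]$. By \eqref{eq:vol},
$\nu\deg F\cdot\deg F_0\le\deg F_1\cdot\deg F_2$, and $\deg F_0\ge1$.
\end{proof}

\begin{lemma}\label{lem:one}
Let $\N$ be simple and $Y$ linear. The strata of $\N$ in $Y$ that have codimension $2d$
in $Y$ have total degree at most $\deg Y\cdot(\deg\N)^d$.
\end{lemma}

\begin{proof}
We may assume that $d\ge1$. Suppose first that $Y\subseteq Z(\N)$. After twisting, $Y$
is a subgroup and $\N=f^*\N'$, with $\N'$ clean on $A/F_\N$. Let
$q\colon A/F_\N\to A/F_Y$ be the projection. By \eqref{eq:pull},
Theorem~\ref{thm:charge}, and \eqref{eq:epush}, every stratum of $\N$ in $Y$ is a peak
of the effective class $[q_+\N']$. Theorem~\ref{thm:peaks} gives
$\sum_Z[F_Z/F_Y]\le(q_*c_1(\N'))^{*d}$, and then \eqref{eq:vol} gives
\[
\sum_Z\deg Z\le\deg Y\cdot\bigl(\deg c_1(\N')\bigr)^d.
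\]
Finally, $\deg c_1(\N')\le\deg f^*c_1(\N')\le\deg\N$, because $f^*c_1(\N')$ is the
Chern-Mather class of $\N$ in dimension $\dim F_\N+1$.

Now suppose that $Y\not\subseteq Z(\N)$. Then $F_\N\neq0$, and
$1\le\deg Z(\N)\le\deg\N$ by \eqref{eq:lead}. A stratum $Z\ne Y$ has $P_Z(\N)\neq0$. It
therefore lies in a component $W$ of $Y\cap Z(\N)$, and it is a stratum in $W$. These
components have a common codimension $2d_0\ge2$ in $Y$. By the first case and
Lemma~\ref{lem:inter}, the total degree is at most
$\deg Y\cdot\deg Z(\N)\cdot(\deg\N)^{d-d_0}\le\deg Y\cdot(\deg\N)^d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $Z\in\cZ_r(\M)$. Put $Z_0=\An$. For $i=1,\dots,s$, choose $Z_i$ maximal among the
linear subvarieties with $Z\subseteq Z_i\subseteq Z_{i-1}$ and
$P_{Z_i}(\M_i)=P_Z(\M_i)$. Then $Z_i$ is a stratum of $\M_i$ in $Z_{i-1}$. By
semicontinuity, $P_{Z_s}(\M_i)=P_Z(\M_i)$ for all $i$, and so $Z_s=Z$ by
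Lemma~\ref{lem:ss}.

Consider all chains of successive strata in which $Z_i$ has codimension $2r_i$ in
$Z_{i-1}$. Applying Lemma~\ref{lem:one} $s$ times, we see that their last members have
total degree at most $\delta_1^{r_1}\cdots\delta_s^{r_s}$. It remains to sum over
$r_1+\dots+r_s=r$.
\end{proof}

\section{Further results}

In this last chapter we prove the remaining statements from the introduction.

\subsection{Directions}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For fixed $F$, the image of $\Ch(\M)$ in $A/F\times V$ is proper over $V$, so the set
$\{\omega\mid F_\omega\subseteq F\}$ is Zariski open. Given an irreducible closed subset
of $V$, choose $\omega_0$ in it with $\dim F_{\omega_0}$ minimal. Then
$F_\omega=F_{\omega_0}$ on a dense open part of that subset. Finiteness follows by
noetherian induction.

After twisting, $Z=\Bn$ with $B=A/F_Z$. Put $V_B=H^0(B,\Omega_B^1)$. The tautological
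one-form vanishes on $\Ch(\M)$, and its restriction to $A\times V_B$ comes from $T^*B$.
The image of $\Ch(\M)\cap(A\times V_B)$ in $T^*B$ is therefore isotropic, and has
dimension at most $\dim B$. Its fiber over a general $\omega\in V_B$ is thus finite,
which means that $F_\omega\subseteq F_Z$.

Let $f\colon A\to B'=A/F_\omega$, and put $\N=\cH^jf_+\M$. By Kashiwara's estimate for
proper direct images \cite[Chapter~4]{Ka2}, $\Ch(\N)$ lies in the image of
$\Ch(\M)\cap(A\times V_{B'})$, so its fiber over $\omega$ is finite. Choose a good
filtration on $\N$. By \cite[Proposition~13.1]{Sch}, there is a $\CC^*$-equivariant
coherent complex on the space of line bundles with $\lambda$-connection on $B'$ with
the following properties. Its fibers at $\lambda=1$ compute $H^*(B',\N_x)$, and its
restriction to $\lambda=0$ is the Fourier-Mukai transform of $\operatorname{gr}\N$
relative to $V_{B'}$. The latter has no cohomology in positive degrees near
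$(\cO,\omega)$, because the support of $\operatorname{gr}\N$ is finite over $\omega$.
By semicontinuity and equivariance, $H^i(B',\N_x)=0$ for $i>0$ when
$x=(\cO,d+\omega/\lambda)$ and $\lambda\ne0$ is small. This point lies in $Z$, so the
same vanishing holds at a general point of $Z$.

The dual of $\N$ has the same characteristic variety, which gives the vanishing for
$i<0$ as well. Hence $P_Z(\M)=\sum_j\chi(\cH^jf_+\M)t^j=P_{B'^\natural}(\M)$. Since $Z$
is an irreducible component of $S^k_m(\M)$, we must have $Z=B'^\natural$, and so
$F_Z=F_\omega$.
\end{proof}

\subsection{Codimension four}

To gain the factor of two, we replace convolution powers by exterior powers. A stratum
of codimension four of a clean module has positive charge, so
Theorem~\ref{thm:C}(b) follows from Lemma~\ref{lem:ss} and the next result.

\begin{proposition}
If $\M$ is clean, then
\[
2c_2(\M)+\sum_{\codim Z=4}\binom{e_Z(\M)+1}{2}[F_Z]\le\frac12\,c_1(\M)^{*2}.
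\]
\end{proposition}

\begin{proof}
Let $\K_n\subseteq\M^{*n}$ be the $n$-th exterior convolution power, whose twisted
cohomology is the graded exterior power of that of $\M$. Put $\chi=\chi(\M)$,
$c_j=c_j(\M)$, and $\sigma=z/(1+z)^2$. If $Z$ has codimension four, (S3) gives
$P_Z(\M)=\chi+eu$ with $e=e_Z(\M)$. Hence
\[
\sum_nP_Z(\K_n)z^n=\frac{(1+z)^{\chi+2e}}{(1-zt)^e(1-z/t)^e}
=(1+z)^\chi(1-\sigma u)^{-e}.
\]
Lemma~\ref{lem:iso} applies, again by (S3), and shows that
$\sum_nm_Z([\K_n])z^n=(1+z)^\chi\binom{e+1}2\sigma^2$.

The stalkwise Euler characteristic of $\DR(\K_n)$ is the signed average of the traces of
permutations. By the Lefschetz formula for automorphisms of finite order, a permutation
with cycle lengths $k_1,k_2,\dots$ contributes the convolution of the direct images of
the constructible function of $\DR(\M)$ under multiplication by $k_1,k_2,\dots$ (compare
\cite{Kr1}). Multiplication by $k$ acts on $H_{2j}(A)$ as $k^{2j}$. In the Pontryagin
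ring, we therefore have
\begin{align*}
\sum_nc(\K_n)z^n&=\exp\Bigl(\sum_{k\ge1}\sum_{j\ge0}(-1)^{k-1}k^{2j-1}z^kc_j\Bigr)\\
&=(1+z)^\chi\exp\bigl(\sigma c_1+(\sigma-6\sigma^2)c_2+\cdots\bigr).
\end{align*}
Let $\K_n'$ be the clean part of $\K_n$, which is a module by \eqref{eq:zero}. By
Lemma~\ref{lem:iso}, no simple $\N$ in $\K_n$ has $\dim F_\N=1$. So \eqref{eq:lead} gives
\[
\sum_nc_2(\K'_n)z^n=(1+z)^\chi\sigma^2\Bigl(\frac12c_1^{*2}+(\sigma^{-1}-6)c_2
-\sum_Z\binom{e_Z(\M)+1}2[F_Z]\Bigr).
\]
Since $\chi(\K_n')=\binom\chi n$, we have $\K'_n=0$ for $n>\chi$. The left-hand side is
thus a polynomial with effective coefficients. Setting $z=1$, so that $\sigma=\frac14$,
proves the proposition.
\end{proof}

\subsection{Torsion points}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
For (a), regard $Z$ as the set of characters with a given restriction $\psi$ to
$\pi_1(F_Z)$. By the structure theorem, $\psi$ has finite order $n$. It extends to a
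character of order $n$, because $\pi_1(F_Z)$ is a direct summand of $\pi_1(A)$. The
group $\operatorname{Aut}(\CC/K)$ acts on the values of characters and preserves each
cohomology support locus. The orbit of $Z$ consists of at least
$\varphi(n)/[K:\mathbb{Q}]$ members of $\cZ_r(\M)$, all of the same degree. Now apply
Theorem~\ref{thm:A}.

For (b), we may assume that $\M$ is simple, since the degree is additive. A linear
subvariety of codimension $2r$ contains at most the proportion $n^{-2r}$ of all
$n$-torsion points. If $\chi(\M)=0$, the points in question lie in $Z(\M)\ne\An$, and
$\deg\M\ge1$, so the assertion holds. If $\chi(\M)>0$, put
$\varepsilon=(\deg\M)/n^2\le\frac12$. By (S3) and Theorem~\ref{thm:A}, the proportion is
at most $\sum_{r\ge2}\varepsilon^r\le\varepsilon$.
\end{proof}

\end{document}
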